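\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\title{The Nonnegative Part of a Sum of Dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $p<q$ be coprime positive integers, and write
$q\cdot A-p\cdot A=\{qa-pb:a,b\in A\}$. We prove that every finite set $A$
of nonnegative integers satisfies
\[
 \bigl|(q\cdot A-p\cdot A)\cap[0,\infty)\bigr|\ge q|A|-O_{p,q}(1).
\]
The coefficient $q$ is best possible, and the condition $p<q$ cannot be
dropped. The case of $4\cdot A-A$ answers a question of Hegarty and
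Ognissanti, who observed that a bounded error term would prove a conjecture
of theirs on $4$-sum-free subsets of $\{-n,\ldots,n\}$. We obtain the
corresponding bound for any number of positive dilates and one negative
dilate, together with a necessary condition for near equality.
\end{abstract}

\section{Introduction}

Fix positive integers $\lambda_1,\ldots,\lambda_k$ and $p$, and put
\[
 \Lambda=\lambda_1+\cdots+\lambda_k,
 \qquad
 q=\gcd(\lambda_1,\ldots,\lambda_k).
\]
Unless stated otherwise, we assume that
\begin{equation}\label{eq:assumptions}
 \gcd(p,q)=1,\qquad p<\Lambda.
\end{equation}
For a finite nonempty set $A\subset\Z$, write
$\lambda\cdot A=\{\lambda a:a\in A\}$ and define
\begin{align}
 L(A)&=\lambda_1\cdot A+\cdots+\lambda_k\cdot A-p\cdot A,
 \label{eq:def-L}\\
 F(A)&=\#\{w\in L(A):w\ge(\Lambda-p)\min A\}.
 \label{eq:def-F}
\end{align}
When $k=1$ we have $\Lambda=q$ and $L(A)=q\cdot A-p\cdot A$.

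The threshold in \eqref{eq:def-F} is the value obtained by setting every
variable equal to $\min A$. Consequently
\begin{equation}\label{eq:invariance}
 F(u\cdot A+v)=F(A)\qquad(u,v\in\Z,\ u>0).
\end{equation}
If $\min A=0$, then $F(A)$ is the number of nonnegative elements of $L(A)$.
If $\min A>0$, it is a lower bound for that number. We call a set
\emph{full} if it meets every residue class modulo $q$.

\subsection*{Basic bounds and previous work}

Intervals show that the coefficient of $|A|$ in a lower bound for $F(A)$
cannot exceed $\Lambda$. For two dilates, this coefficient is easy to reach
when all residue classes appear early.

\begin{proposition}[The interval count and the basic residue bound]
\label{prop:basic}
We have
\begin{equation}\label{eq:interval}
 F(\{0,\ldots,n-1\})\le\Lambda(n-1)+1.
\end{equation}
If $k=1$ and the $j$ smallest elements of $A$ form a full set, then
\begin{equation}\label{eq:basic}
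 F(A)\ge q(|A|-j+1).
\end{equation}
If instead $p>q$, then for every $n\ge2$ there is a set $A$ of $n$
nonnegative integers, containing $0$, for which $q\cdot A-p\cdot A$ has only
$n$ nonnegative elements.
\end{proposition}

\begin{proof}
The largest element of $L(\{0,\ldots,n-1\})$ is $\Lambda(n-1)$, which gives
\eqref{eq:interval}.

For \eqref{eq:basic}, assume $\min A=0$ and let $t$ be the $j$th smallest
element. Choose $b_1,\ldots,b_q\in A\cap[0,t]$ in different classes modulo
$q$. The numbers $qa-pb_i$, with $a\in A$ and $a\ge t$, are nonnegative.
They are distinct because $p$ is invertible modulo $q$.

For the last assertion, take $A=\{0\}\cup\{T,\ldots,T+n-2\}$ with $T>qn$.
Then $qa-pb<0$ whenever $b\ne0$.
\end{proof}

The size of the whole set $L(A)$ is well understood. Bukh \cite{Bukh}
determined the best coefficient of $|A|$ for any sum of dilates, with error
$o(|A|)$. Bounded error terms for particular pairs of dilates were obtained
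by Cilleruelo, Hamidoune and Serra \cite{CHS} and by Cilleruelo, Silva and
Vinuesa \cite{CSV}, among others. Balog and Shakan \cite{BS} treated every
coprime pair. Shakan \cite{Shakan} then proved that, for nonzero integers
$c_1,\ldots,c_h$ with greatest common divisor $1$, every finite $A\subset\Z$
satisfies
\begin{equation}\label{eq:Shakan}
 |c_1\cdot A+\cdots+c_h\cdot A|
 \ge(|c_1|+\cdots+|c_h|)|A|-O_{c_1,\ldots,c_h}(1).
\end{equation}

These results do not say where the elements of $L(A)$ lie. In the count of
all of $q\cdot A-p\cdot A$, any representative $b$ of a residue class supplies
a whole translate of $q\cdot A$. In the one-sided count, it supplies only the
values with $a\ge pb/q$. A class may first appear near the top of $A$. The
elements before it may lie in a proper subprogression, inside which the same
thing happens again. This can repeat at arbitrarily many scales, and a proof
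with bounded error cannot afford to lose a constant at each of them.

Our main results show that no such loss accumulates.

\begin{theorem}[Two dilates]\label{thm:two}
Let $p<q$ be coprime positive integers. There is a constant $C=C(p,q)$ such
that every finite set $A$ of nonnegative integers satisfies
\begin{equation}\label{eq:two}
 \bigl|(q\cdot A-p\cdot A)\cap[0,\infty)\bigr|\ge q|A|-C.
\end{equation}
\end{theorem}

\begin{theorem}[Several positive dilates]\label{thm:many}
Assume \eqref{eq:assumptions}. There is a constant
$C=C(\lambda_1,\ldots,\lambda_k,p)$ such that every finite nonempty
$A\subset\Z$ satisfies
\begin{equation}\label{eq:many}
 F(A)\ge\Lambda|A|-C.
\end{equation}
\end{theorem}

Theorem~\ref{thm:two} is the case $k=1$ of Theorem~\ref{thm:many}, and its
proof uses no outside result. For $k\ge2$ we use \eqref{eq:Shakan}. The
constant in \eqref{eq:final-constant} is explicit but very large, and we do
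not determine the best one. We also do not treat general sums with several
negative dilates.

The proof shows that a late residue class is incompatible with near equality.

\begin{theorem}[Near equality]\label{thm:near}
Assume \eqref{eq:assumptions}. There is a constant
$C'=C'(\lambda_1,\ldots,\lambda_k,p)$ with the following property. Let
$A\subset\Z$ be finite, with $\min A=0$ and $\gcd A=1$, and suppose that
\[
 F(A)\le\Lambda|A|+D,\qquad |A|>C'(D+1)
\]
for some $D\ge0$. Whenever $A$ meets a class modulo $q$, it meets all $q$
classes modulo $q^2$ inside that class. Moreover, each of these classes is
represented among the first $C'(D+1)$ elements of $A$ in the given class
modulo $q$.
\end{theorem}

\subsection*{The set $4\cdot A-A$}

A set is \emph{$4$-sum-free} if it contains no solution of $x+y=4z$.
Hegarty and Ognissanti \cite{HO} met the one-sided problem while studying
such subsets of $\{-n,\ldots,n\}$. The proof of their Theorem~1.2 uses a
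lower bound for the number of nonnegative elements of $4\cdot A-A$, where $A$
consists of nonnegative integers. Their bound has an error term $d(A)$, and
they leave open whether it can be taken to be $O(1)$.
Theorem~\ref{thm:two} answers this question:
\begin{equation}\label{eq:four}
 \bigl|(4\cdot A-A)\cap[0,\infty)\bigr|\ge4|A|-O(1).
\end{equation}
They point out that, with a bounded error term, the rest of their analysis
yields their Conjecture~1.3. That deduction is theirs, and we neither repeat
nor use it.

The following consequence shows how the inequality applies to solution-free
sets.

\begin{corollary}[Sets with no solution of $x+py=qz$]\label{cor:free}
Let $p$, $q$ and $C$ be as in Theorem~\ref{thm:two}. Let
$A\subset\{1,\ldots,n\}$ be nonempty and contain no solution of $x+py=qz$.
If $s=\min A$ satisfies $(q-p)s\le n$, then
\begin{equation}\label{eq:free}
 \bigl|A\cap[(q-p)s,n]\bigr|
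 +q\,\Bigl|A\cap\Bigl[s,\frac{n+ps}{q}\Bigr]\Bigr|
 \le n-(q-p)s+1+C.
\end{equation}
\end{corollary}

This is sharp up to the constant for $x+y=4z$. With $n=32r$, the set of
integers in $[4r,5r]\cup[16r+1,32r]$ is $4$-sum-free, and the two sides of
\eqref{eq:free} are $20r+4$ and $20r+1+C$.

\subsection*{Proof outline}

We assume a bound $F(A)\ge m|A|-K$ for all sets and raise $m$ by a fixed
amount, at the price of a larger $K$. After boundedly many steps, $m$ reaches
$\Lambda$. This scheme is due to Balog and Shakan \cite{BS}. So is the form
in which we use residues modulo $q^2$, which goes back to the method of
\cite{CHS,CSV}: either a class becomes full after division by $q$, or another
class contributes new values. Splitting into classes modulo $4$ is also the
starting point in \cite{HO}.

The additional ingredient uses the order of the integers. We compare $A$ with
its final segments and then with an initial segment. Unless $A$ already beats
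the assumed bound by a multiple of $|A|$, a fixed proportion of its elements
lies close to $\max A$. Applying this to $A$ and to its classes shows that
\emph{every} class meeting $A$ has many elements close to $\max A$. Such
elements give nonnegative values no matter which element is subtracted, so
the new residues modulo $q^2$ can be counted on the correct side of zero.

The same estimate deals with late classes. Cut a full set at the moment its
last class appears. The initial segment has a class with just one element, so
it beats the assumed bound. Each later element contributes $\Lambda$ new
values on average. Thus only one cut is needed, however many scales the set
has.

The next section proves the two order estimates. The following section
applies them to residue classes, and the last section carries out the
iteration.

\section{Two Order Estimates}\label{sec:order}

\subsection{The excess over an assumed bound}

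In this section and the next, $m$ and $K$ are real numbers with
$0\le m\le\Lambda$ and $K\ge0$, and we assume that
\begin{equation}\label{eq:hypothesis}
 F(X)\ge m|X|-K
 \qquad\text{for every finite nonempty }X\subset\Z.
\end{equation}
Define the \emph{excess} of a set by
\begin{equation}\label{eq:def-e}
 e(A)=F(A)-m|A|+K\ge0.
\end{equation}
We use the constants
\begin{equation}\label{eq:constants}
 \rho=1-\frac1{2\Lambda},\qquad
 J=\Lambda\lceil\log_2(2\Lambda)\rceil,\qquad
 H=(\Lambda+1)^{J+1},\qquad
 H_1=(\Lambda+1)H^2.
\end{equation}
None of them depends on $m$ or $K$. Since $p\le\Lambda-1$,
\begin{equation}\label{eq:rho}
 \rho\ge\rho^2\ge1-\frac1\Lambda\ge\frac p\Lambda.
\end{equation}
Setting all the positive variables equal shows that $\Lambda a-pb\in L(A)$
for all $a,b\in A$.

\subsection{Growth of the counting function}

A sudden increase in the number of elements produces values that are not
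counted by the final segment beginning there.

\begin{lemma}[Growth over a short range]\label{lem:growth}
Suppose that $\min A=0$, and put $u(x)=|A\cap[0,x]|$. For every real $x\ge0$,
\begin{equation}\label{eq:growth}
 u\bigl((1+1/\Lambda)x\bigr)\le(\Lambda+1)u(x)+e(A)+1.
\end{equation}
\end{lemma}

\begin{proof}
If no element of $A$ exceeds $x$, the left side equals $u(x)$. Otherwise let
$y$ be the smallest such element. Applying \eqref{eq:hypothesis} to
$A\cap[y,\infty)$ gives at least $m(|A|-u(x))-K$ elements of $L(A)$ that are
at least $(\Lambda-p)y$.

Now take $b\in A$ with $y<b\le(1+1/\Lambda)y$. Since
$\Lambda-p\ge1>p/\Lambda$,
\[
 0<\Bigl(\Lambda-p-\frac p\Lambda\Bigr)y
 \le\Lambda y-pb<(\Lambda-p)y.
\]
These are therefore further nonnegative elements of $L(A)$. Every element of
$A\cap(x,(1+1/\Lambda)x]$ other than $y$ is an admissible $b$. Hence
\[
 F(A)\ge m(|A|-u(x))-K+u\bigl((1+1/\Lambda)x\bigr)-u(x)-1.
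\]
Rearranging and using $m\le\Lambda$ gives \eqref{eq:growth}.
\end{proof}

\subsection{Elements near the maximum}

Define
\begin{equation}\label{eq:def-tau}
 \tau(A)=\#\{a\in A:a\ge\min A+\rho(\max A-\min A)\}.
\end{equation}
Thus $\tau(A)\ge1$. Like $F$ and $e$, this quantity is unchanged by
translation.

\begin{lemma}[Small excess forces many elements near the maximum]
\label{lem:top}
Every finite nonempty $A\subset\Z$ satisfies
\begin{equation}\label{eq:top}
 |A|\le H\bigl(\tau(A)+e(A)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
This is clear for a single point. Otherwise translate so that $\min A=0$, and
put $M=\max A$ and $x_0=(1-\rho)M=M/(2\Lambda)$. Since
$(1+1/\Lambda)^\Lambda\ge2$, we have $(1+1/\Lambda)^Jx_0\ge M$. Applying
Lemma~\ref{lem:growth} $J$ times gives
\begin{equation}\label{eq:iterated}
 |A|\le(\Lambda+1)^J\bigl(u(x_0)+e(A)+1\bigr).
\end{equation}

It remains to bound $u(x_0)$. The set $A'=A\cap[0,\rho M)$ contains $0$ and
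has $|A|-\tau(A)$ elements. Every element of $L(A')$ is less than
$\Lambda\rho M$. On the other hand, for $b\in A\cap[0,x_0]$,
\[
 \Lambda M-pb\ge\Lambda M-\Lambda x_0=\Lambda\rho M.
\]
It follows that
\[
 F(A)\ge F(A')+u(x_0)\ge m\bigl(|A|-\tau(A)\bigr)-K+u(x_0),
\]
and so $u(x_0)\le e(A)+\Lambda\tau(A)$. Substituting in
\eqref{eq:iterated},
\[
 |A|\le(\Lambda+1)^J\bigl(\Lambda\tau(A)+2e(A)+1\bigr).
\]
This implies \eqref{eq:top}, because $\tau(A)\ge1$ and $\Lambda+1\ge2$.
\end{proof}

\section{Residue Classes Modulo $q$}\label{sec:classes}

\subsection{Dividing the excess among the classes}

Suppose that $\min A=0$, and put $M=\max A$. Let $A_1,\ldots,A_r$ be the
nonempty intersections of $A$ with the classes modulo $q$, so that $r\le q$.
Write
\begin{equation}\label{eq:def-Bi}
 b_i=\min A_i,\qquad
 A_i=b_i+q\cdot B_i,\qquad
 \sigma_i=\bigl|A_i\cap[\rho^2M,M]\bigr|.
\end{equation}
By \eqref{eq:invariance}, $F(B_i)=F(A_i)$.

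An element $\lambda_1a_1+\cdots+\lambda_ka_k-pb$ of $L(A)$ is congruent to
$-pb$ modulo $q$. Since $p$ is invertible modulo $q$, its residue determines
the class containing $b$. Let $F_i$ be the number of nonnegative elements of
$L(A)$ congruent to $-pb_i$ modulo $q$. These include all the values counted
by $F(A_i)$. Therefore
\begin{equation}\label{eq:def-Gi}
 F(A)=\sum_{i=1}^rF_i,\qquad G_i:=F_i-F(A_i)\ge0.
\end{equation}
Put
\begin{equation}\label{eq:def-E}
 E(A)=F(A)-m|A|+qK.
\end{equation}
Then $e(A)\le E(A)$, and
\begin{equation}\label{eq:budget}
 \sum_{i=1}^r\bigl(G_i+e(A_i)\bigr)=F(A)-m|A|+rK\le E(A).
\end{equation}
Every term on the left is nonnegative, so each is at most $E(A)$.

\begin{proposition}[Every class has many elements near the maximum]
\label{prop:classes}
For $1\le i\le r$,
\begin{equation}\label{eq:classes}
 |A|\le H_1\bigl(\sigma_i+E(A)\bigr).
\end{equation}
\end{proposition}

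\begin{proof}
Write $E=E(A)$, and consider the $\tau(A)$ numbers
\begin{equation}\label{eq:test-values}
 \Lambda a-pb_i,\qquad a\in A\cap[\rho M,M].
\end{equation}
They are nonnegative by \eqref{eq:rho}, and they are counted by $F_i$.

First suppose that $\max A_i<\rho M$. Then all of them exceed
$\max L(A_i)=\Lambda\max A_i-pb_i$. Hence $\tau(A)\le G_i\le E$, and
Lemma~\ref{lem:top} gives $|A|\le2HE\le H_1E$.

Now suppose that $\max A_i\ge\rho M$. Every element counted by $\tau(A_i)$ is
at least $\rho\max A_i\ge\rho^2M$, so $\tau(A_i)\le\sigma_i$.
Lemma~\ref{lem:top}, applied to $A_i$, gives
\begin{equation}\label{eq:class-size}
 |A_i|\le H(\sigma_i+E).
\end{equation}
The values \eqref{eq:test-values} and inequality \eqref{eq:budget} also give
\[
 \tau(A)\le F_i=G_i+e(A_i)+m|A_i|-K\le E+\Lambda|A_i|.
\]
Apply Lemma~\ref{lem:top} to $A$ and then use \eqref{eq:class-size}:
\[
 |A|\le H\bigl(\Lambda|A_i|+2E\bigr)
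 \le\Lambda H^2(\sigma_i+E)+2HE
 \le H_1(\sigma_i+E).
 \qedhere
\]
\end{proof}

\subsection{Cutting a full set when its last class appears}

By \eqref{eq:Shakan}, there is a constant $C_0\ge0$, depending only on
$\lambda_1,\ldots,\lambda_k$, such that
\begin{equation}\label{eq:positive-part}
 \Bigl|\frac{\lambda_1}q\cdot W+\cdots+\frac{\lambda_k}q\cdot W\Bigr|
 \ge\frac\Lambda q|W|-C_0
\end{equation}
for every finite $W\subset\Z$. When $k=1$ this reads $|W|\ge|W|-C_0$, and we
take $C_0=0$.

\begin{lemma}[The shortest full initial segment]\label{lem:full}
Let $B$ be a finite full set with $\min B=0$. Let $t$ be the least integer
for which $Y=B\cap[0,t]$ is full. Then
\begin{align}
 |Y|&\le H_1\bigl(1+E(Y)\bigr),
 \label{eq:initial}\\
 F(B)&\ge F(Y)+\Lambda|B\setminus Y|-qC_0.
 \label{eq:after}
\end{align}
\end{lemma}

\begin{proof}
By minimality, $t$ belongs to $Y$ and is the only element of $Y$ in its class
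modulo $q$. Proposition~\ref{prop:classes}, applied to $Y$ and this class,
gives \eqref{eq:initial}.

Put $W=B\setminus Y$. If $W$ is empty, \eqref{eq:after} is clear. Otherwise
fix a class modulo $q$, and let $b$ be the smallest element of $Y$ in that
class. Every element of $L(Y)$ congruent to $-pb$ modulo $q$ is at most
$\Lambda t-pb$, and $\Lambda t-pb\ge0$. Since all elements of $W$ exceed $t$,
every element of
\[
 \lambda_1\cdot W+\cdots+\lambda_k\cdot W-pb
\]
is greater than $\Lambda t-pb$. By \eqref{eq:positive-part}, this supplies at
least $(\Lambda/q)|W|-C_0$ nonnegative elements of $L(B)\setminus L(Y)$, all
congruent to $-pb$ modulo $q$. Summing over the $q$ classes proves
\eqref{eq:after}.
\end{proof}

\subsection{New residues modulo $q^2$}

We return to the notation \eqref{eq:def-Bi}. If some $B_i$ is not full, then
$L(A_i)$ misses a residue modulo $q^2$ that can be reached by taking one
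variable from another class. Proposition~\ref{prop:classes} lets us choose
all the positive variables near $M$, which keeps the resulting values
nonnegative.

\begin{lemma}[The gain from a class that does not become full]
\label{lem:new-residue}
Suppose that $\min A=0$ and $\gcd A=1$. If some $B_i$ is not full, then
\begin{equation}\label{eq:new-residue}
 |A|\le2H_1E(A).
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma_i=0$, the claim follows from Proposition~\ref{prop:classes}. We
may therefore fix $c\in A_i\cap[\rho^2M,M]$.

Let $\Omega$ be the image of $L(A_i)$ in $\Z/q^2\Z$. Each $\lambda_\ell$ is
divisible by $q$, so $\lambda_\ell a$ modulo $q^2$ depends only on $a$
modulo $q$. Thus $\Omega$ is the image of
\[
 \{\Lambda b_i-pb:b\in A_i\}=(\Lambda-p)b_i-pq\cdot B_i.
\]
Since $B_i$ is not full and $\gcd(p,q)=1$, the set $\Omega$ is a nonempty
proper subset of a coset of $q\Z/q^2\Z$. In particular, it is not invariant
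under addition of $q$.

The differences $a-b_i$, for $a\in A$, generate $\Z$, because $0\in A$ and
$\gcd A=1$. Hence the products $\lambda_\ell(a-b_i)$ generate $q\Z$. If
addition of each product mapped the finite set $\Omega$ into itself, then
$\Omega$ would be invariant under the group that they generate. So there are
an index $\ell$ and elements $a\in A$ and $b\in A_i$ such that
\begin{equation}\label{eq:outside}
 \Lambda b_i-pb+\lambda_\ell(a-b_i)\notin\Omega\pmod{q^2}.
\end{equation}

Let $A_j$ be the class containing $a$, and consider the $\sigma_j$ distinct
numbers
\[
 (\Lambda-\lambda_\ell)c+\lambda_\ell a'-pb,
 \qquad a'\in A_j\cap[\rho^2M,M].
\]
They belong to $L(A)$ and are congruent to $-pb_i$ modulo $q$. Each is at
least $\Lambda\rho^2M-pM$, which is nonnegative by \eqref{eq:rho}. Modulo
$q^2$, each equals the residue in \eqref{eq:outside}, so none belongs to
$L(A_i)$. Therefore
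\[
 \sigma_j\le G_i\le E(A).
\]
Proposition~\ref{prop:classes}, applied to the class $A_j$, now gives
\eqref{eq:new-residue}.
\end{proof}

\section{Reaching the Sharp Coefficient}\label{sec:iteration}

\subsection{Raising the coefficient by a fixed amount}

Put $\delta=1/(2H_1)$.

\begin{proposition}[One step of the iteration]\label{prop:step}
Suppose that \eqref{eq:hypothesis} holds, where $0\le m\le\Lambda-\delta$ and
$K\ge\Lambda+C_0+1$. Then every finite nonempty $A\subset\Z$ satisfies
\begin{equation}\label{eq:step}
 F(A)\ge(m+\delta)|A|-2q^2K.
\end{equation}
\end{proposition}

\begin{proof}
For a single point the right side is negative. Otherwise
\eqref{eq:invariance} allows us to assume that $\min A=0$ and $\gcd A=1$.

If some $B_i$ is not full, then Lemma~\ref{lem:new-residue} says that
$E(A)\ge\delta|A|$. By \eqref{eq:def-E},
\[
 F(A)\ge(m+\delta)|A|-qK,
\]
which implies \eqref{eq:step}.

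Suppose instead that every $B_i$ is full, and let $Y_i$ be its shortest full
initial segment. Inequality \eqref{eq:initial} gives
$E(Y_i)\ge\delta|Y_i|-1$, that is,
\[
 F(Y_i)\ge(m+\delta)|Y_i|-qK-1.
\]
Since $m+\delta\le\Lambda$, inequality \eqref{eq:after} extends this to
\[
 F(B_i)\ge(m+\delta)|B_i|-qK-qC_0-1.
\]
There are at most $q$ classes, so \eqref{eq:def-Gi} yields
\[
 F(A)\ge\sum_{i=1}^rF(B_i)\ge(m+\delta)|A|-q^2(K+C_0+1).
\]
Finally, $C_0+1\le K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:many}]
The bound \eqref{eq:hypothesis} is trivial for $m=0$ and $K=\Lambda+C_0+1$.
Apply Proposition~\ref{prop:step} exactly $\Lambda/\delta=2\Lambda H_1$
times. This gives \eqref{eq:many} with
\begin{equation}\label{eq:final-constant}
 C=(2q^2)^{2\Lambda H_1}(\Lambda+C_0+1).
\end{equation}
If $k=1$ and $A$ is a nonempty set of nonnegative integers, then every value
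counted by $F(A)$ is nonnegative, and \eqref{eq:two} follows. For the empty
set, \eqref{eq:two} is trivial.
\end{proof}

\subsection{Near equality and solution-free sets}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
By Theorem~\ref{thm:many}, we may use the estimates of
Section~\ref{sec:classes} with $m=\Lambda$ and $K=C$. Put
\[
 C'=2H_1(1+2qC+qC_0).
\]
The assumptions give $E(A)\le D+qC$, and hence
$|A|>C'(D+1)\ge2H_1E(A)$. By Lemma~\ref{lem:new-residue}, every $B_i$ is
full.

Let $Y_i$ be the shortest full initial segment of $B_i$. By
\eqref{eq:budget},
\[
 F(B_i)-\Lambda|B_i|\le e(A_i)\le D+qC.
\]
Together with \eqref{eq:after}, this gives
\[
 E(Y_i)=F(Y_i)-\Lambda|Y_i|+qC\le D+2qC+qC_0.
\]
Thus $|Y_i|\le C'(D+1)$ by \eqref{eq:initial}. The set $b_i+q\cdot Y_i$ is an
initial segment of $A_i$, and it meets all $q$ classes modulo $q^2$ inside
$b_i+q\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
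Put $B=A\cap[s,(n+ps)/q]$. The assumption $(q-p)s\le n$ ensures that
$s\in B$. Every element of $q\cdot B-p\cdot B$ is at most $n$, and none
belongs to $A$. Theorem~\ref{thm:two}, applied to $B-s$, shows that at least
$q|B|-C$ of these elements lie in $[(q-p)s,n]$. That interval contains
$n-(q-p)s+1$ integers, which proves \eqref{eq:free}.
\end{proof}

\end{document}
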